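\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Le}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\He}{\mathcal H}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Regularity for tug-of-war with Kolmogorov]{Harnack inequality and gradient regularity for tug-of-war with Kolmogorov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop an interior regularity theory for the Kolmogorov $p$-Laplace type equations of Fjellstr\"om, Nystr\"om and Vestberg in the full range $1<p\le\infty$. At the endpoint the equation is
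$$\Delta^N_{\infty,X}u+X\cdot\nabla_Yu-\partial_tu=0,\qquad (X,Y,t)\in\R^m\times\R^m\times\R.$$
Its diffusion has rank one, so the kinetic Krylov--Safonov theory does not apply when $m\ge2$. We prove that viscosity solutions are locally Lipschitz continuous in the kinetic distance and that non-negative solutions satisfy a Harnack inequality. For $m+2\le p\le\infty$ the constants depend neither on $p$ nor on the dimension. In the position variable we obtain the H\"older exponent $2/5$, which exceeds the scaling exponent $1/3$, and we use this excess to prove that $\nabla_Xu$ is H\"older continuous. For $2<p\le\infty$ we also establish H\"older and Harnack estimates for the value functions of the underlying games, uniformly in the step size.

\medskip
\noindent 2020 {\em Mathematics Subject Classification.} 35B65, 35K65, 35K70, 35K92, 35H20, 35D40, 91A15.

\medskip
\noindent{\it Keywords and phrases: Kolmogorov equation, infinity Laplacian, $p$-Laplacian, Harnack inequality, gradient regularity, coupling, tug-of-war games, viscosity solutions.}
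\end{abstract}
\maketitle

\section{Introduction}

Tug-of-war games entered the theory of nonlinear PDEs through \cite{PSSW,PS}, and their time dependent versions through \cite{MPR}. In the Euclidean setting much is known about the regularity of the resulting equations. Juutinen and Kawohl \cite{JK} proved Lipschitz and Harnack estimates for the parabolic normalized infinity Laplacian. Jin and Silvestre \cite{JS} proved that the spatial gradient is H\"older continuous for the parabolic normalized $p$-Laplacian, $1<p<\infty$. Infinity harmonic functions are $C^{1,\gamma}$, by Evans and Savin \cite{ES} in the plane and by the recent preprint \cite{O} in higher dimensions. Estimates for the value functions themselves, uniform in the step size, can be found in \cite{LPS,LP,PR}.

Fjellstr\"om, Nystr\"om and Vestberg \cite{FNV} introduced a kinetic game. The players steer the velocity $X\in\R^m$ of a token, and its position $Y\in\R^m$ is obtained by summing the velocities. As the step size $\eps$ tends to zero, one arrives at the equation
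\begin{equation}\label{Kp}
\K_pu:=((p-2)\Delta^N_{\infty,X}+\Delta_X)u+(m+p)(X\cdot\nabla_Yu-\partial_tu)=0
\end{equation}
if the game has noise, and at
\begin{equation}\label{Kinf}
\K_\infty u:=\Delta^N_{\infty,X}u+X\cdot\nabla_Yu-\partial_tu=0
\end{equation}
if it does not. Here $\Delta^N_{\infty,X}u=|\nabla_Xu|^{-2}\langle\nabla_X^2u\nabla_Xu,\nabla_Xu\rangle$. In \cite{FNV} solutions are characterized by asymptotic mean value formulas, and the games are used to solve a Dirichlet problem. Interior regularity is left open: Problem 3 of that paper asks for a Harnack inequality and for local H\"older continuity.

For $1<p<\infty$, \eqref{Kp} is a non-divergence kinetic equation whose diffusion matrix is discontinuous, but uniformly elliptic in $X$. For such equations the Harnack inequality was for a long time available only under Cordes--Landis or continuity conditions \cite{AT}. The general case was settled in 2026, for strong solutions, see Hao and Zhang \cite{HZ} and the exposition \cite{LMM} of a proof found by OpenAI's Astra. For a fixed finite $p$, a Harnack inequality and some small H\"older exponent therefore fall within the scope of that theory. Its constants depend on the dimension and on the ellipticity ratio, which for $m\ge2$ and $p\ge2$ is $p-1$, and it gives no information about \eqref{Kinf}. The latter equation diffuses in one out of $2m$ spatial directions, and this direction is chosen by the solution. Gradient estimates are known for nonlinear kinetic equations in divergence form \cite{KLN}, but to our knowledge no interior estimate has been proved for \eqref{Kinf} when $m\ge2$.

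In this paper we solve Problem 3 of \cite{FNV} for all $1<p\le\infty$, and we go beyond H\"older continuity. We describe the results at unit scale. Let $Q_r=B_r\times B_{r^3}\times(-r^2,0]$.

The first result is that a solution of $\K_pu=0$ in $Q_1$ satisfies
\begin{equation}\label{intro1}
|u(X,Y,t)-u(0)|\le C\bigl(|X|+|Y|^{2/5}+|t|^{1/2}\bigr)\osc_{Q_1}u .
\end{equation}
In particular, $u$ is Lipschitz continuous with respect to the kinetic distance. This is Theorem \ref{thm:lip}.

The second result is that a non-negative solution in $Q_R$, where $R$ is an absolute constant, satisfies the Harnack inequality
\begin{equation}\label{intro2}
\sup_{B_1\times B_1\times(-3,-2]}u\le C\inf_{B_1\times B_1\times(-1,0]}u .
\end{equation}
This is Theorem \ref{thm:harnack}. The constants in \eqref{intro1} and \eqref{intro2} depend only on a lower bound for $(p-1)/(m+p)$. Hence they are absolute when $m+2\le p\le\infty$.

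The third result, Theorem \ref{thm:grad}, is that $\nabla_Xu$ exists everywhere and is locally H\"older continuous, again for all $1<p\le\infty$. Solutions need not be $C^2$, as Aronsson's function $|x_1|^{4/3}-|x_2|^{4/3}$ solves \eqref{Kinf}. When $p=\infty$ and $m\ge3$ the proof uses the elliptic estimate of \cite{O}. No other result of the paper depends on that preprint.

The fourth result, Theorem \ref{thm:game}, concerns the games. For $2<p\le\infty$ their value functions satisfy a Harnack inequality and, down to the scale $\eps$, a H\"older estimate with any exponent less than one. The constants are independent of $\eps$.

The core of the paper is an estimate for $u(X,Y,t)-u(X',Y',t)$. It is proved by the method of Ishii and Lions \cite{IL}, which we interpret as a coupling in the spirit of \cite{PP,LP}. Let $x=X-X'$ and $y=Y-Y'$. There are two difficulties.

First, coupling by reflection acts only on $x$. The difference $y$ can be reduced only by keeping $x$ opposite to $y$ while the two tokens move synchronously. The idea of combining the two couplings goes back to Ben Arous, Cranston and Kendall \cite{BCK} in the case of the Kolmogorov diffusion, see also \cite{EGZ} for Langevin dynamics.

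Second, for fixed $y$ any modulus of continuity has a minimum in $x$, and this is where the synchronous coupling is needed. At such a point the gradient of the modulus vanishes. The two tokens may then diffuse in unrelated directions, and no synchronous coupling is available.

We construct a modulus whose minimum in $x$ lies where $x$ is a multiple of $-y/|y|^{3/5}$, and which is flat to fourth order there. The flatness makes the error caused by the mismatch of directions smaller than the gain from transport. The closing speed $|y|^{2/5}$ is lower than the speed $|y|^{1/3}$ suggested by the dilations, and this accounts for the exponent $2/5$ in \eqref{intro1}. Since $2/5>1/3$, the position variable disappears at a power rate when one zooms in on a solution. This observation leads to the gradient estimate.

Section \ref{sec:prel} contains notation and a barrier argument, and the two-point estimate is proved in Section \ref{sec:two}. From these we derive \eqref{intro1} and \eqref{intro2} in Section \ref{sec:harnack}. The velocity gradient is treated in Section \ref{sec:grad} and the games in Section \ref{sec:game}. Section \ref{sec:open} lists some questions that remain.

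\section{Preliminaries}\label{sec:prel}

We write $z=(X,Y,t)$ and $\|z\|=|X|+|Y|^{1/3}+|t|^{1/2}$. The equation $\K_pu=0$ is invariant under the left translations and the dilations given by
$$(X_0,Y_0,t_0)\circ(X,Y,t)=(X_0+X,Y_0+Y-tX_0,t_0+t),\qquad\delta_rz=(rX,r^3Y,r^2t).$$
It is also invariant under $u\mapsto au+b$, $a,b\in\R$. Besides $Q_r$ we use the sets
$$Q_r^-=B_r\times B_{r^3}\times(-3r^2,-2r^2],\qquad D_r=B_r\times B_{r^3}\times\{0\},$$
and we put $Q_r(z)=z\circ Q_r$, $Q^-_r(z)=z\circ Q^-_r$ and $D_r(z)=z\circ D_r$. Thus $D_r(z)=B_r(X)\times B_{r^3}(Y)\times\{t\}$. For a symmetric matrix $P$ we write $P[v]=Pv\cdot v$.

Let
$$\kappa=\frac{p-1}{m+p},\qquad\mu=\frac1{m+p},\qquad\alpha=\kappa-\mu,\qquad\beta=(m+2)\mu=1-\alpha,$$
with $\kappa=1$ and $\mu=0$ if $p=\infty$. A constant which is said to depend on $\kappa$ depends only on a positive lower bound for $\kappa$, and not otherwise on $m$ or $p$.

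\subsection{Viscosity solutions}
For $e\in\R^m$, $|e|\le1$, let
$$A(e)=\mu I+\alpha\,e\otimes e,\qquad\Le_e\phi=\tr(A(e)\nabla_X^2\phi)+X\cdot\nabla_Y\phi-\partial_t\phi .$$
Then $A(e)\ge0$ and $\tr A(e)\le1$, and $A(e)e=\kappa e$ if $|e|=1$. We call $e$ a \emph{direction} of $q\in\R^m$ if $|e|\le1$ and $q=|q|e$. If $e$ and $e'$ are directions of $q$ and $q'$, then
\begin{equation}\label{dir}
|e-e'|\le\min\{2,\,2|q-q'|/|q'|\}.
\end{equation}
The following is a restatement of \cite[Definitions 2 and 3]{FNV}.

\begin{definition}
A continuous function $u$ is a viscosity subsolution of $\K_pu=0$ if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $\hat z$, we have $\Le_e\phi(\hat z)\ge0$ for some unit direction $e$ of $\nabla_X\phi(\hat z)$. It is a supersolution if $-u$ is a subsolution, and a solution if it is both.
\end{definition}

A solution in a cylinder is a function which is continuous in the cylinder and is a solution in its interior. The condition in the definition is stable under limits. As usual, it therefore extends to closed parabolic jets. It also extends to maxima which are only one-sided in time, that is, relative to $\{t\le\hat t\}$. For this one adds $|z-\hat z|^4+\nu/(\hat t-t)$ to $\phi$ and lets $\nu\to0$.

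\subsection{Propagation of positivity}
A \emph{path} is a curve $z(t)=(X(t),Y(t),t)$, $t_0\le t\le t_1$, where $Y$ is a polynomial of degree at most three and $X=-\dot Y$. Left translations and dilations map paths to paths, and any two points with different times are joined by a unique path. We speak of an \emph{$(M,\rho)$-path} if
$$t_1-t_0\le M\rho^2,\qquad\rho|Y''|+\rho^3|Y'''|\le M,$$
and we call $\bigcup_tD_\rho(z(t))$ its \emph{tube}. The next lemma is a kinetic form of the classical barrier argument in a slanted cylinder. It uses diffusion only in the direction of the gradient.

\begin{lemma}\label{lem:tube}
Let $1<p\le\infty$, and let $u$ be a solution in a cylinder which contains the tube of an $(M,\rho)$-path. If $u\ge0$ in the tube, then
$$u(z(t_1))\ge c\inf_{D_\rho(z(t_0))}u,\qquad c=c(M,\kappa)>0.$$
\end{lemma}

\begin{proof}
We may assume that $\rho=1$, that $z(t_0)=0$ and that the infimum is $1$. Put
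$$x=X-X(t),\quad y=Y-Y(t),\quad W=x+32y,\quad\psi=\tfrac1{16}-|W|^2-|32y|^2 .$$
The set $\{\psi\ge0,\ 0\le t\le t_1\}$ is a compact subset of the tube. In the variables $(x,y,t)$,
$$\Le_e=\tr(A(e)\nabla_x^2)+x\cdot\nabla_y+\dot X(t)\cdot\nabla_x-\partial_t .$$
We have $\nabla_x\psi=-2W$, $\nabla^2_x\psi=-2I$ and
$$x\cdot\nabla_y\psi=64(|32y|^2-|W|^2)=4-64\psi-128|W|^2 .$$
Hence $\Le_e\psi\ge1-64\psi-(128+M^2)|W|^2$. Let $\phi=\exp(-Kt)\psi_+^3$. Where $\psi>0$, any direction $e$ of $\nabla_X\phi$ satisfies $A(e)[W]=\kappa|W|^2$, and therefore
$$\exp(Kt)\Le_e\phi\ge\psi\bigl((K-192)\psi^2+3\psi-3(128+M^2)\psi|W|^2+24\kappa|W|^2\bigr).$$
As $|W|\le1$, Young's inequality shows that for $K=K(M,\kappa)$ large,
\begin{equation}\label{barrier}
\Le_e\phi\ge3\exp(-Kt)\psi^2>0\quad\text{where }\psi>0 .
\end{equation}
Now $\phi\le u$ where $t=0$ or $\psi=0$, and by \eqref{barrier} the function $\phi-u$ cannot have a positive maximum elsewhere. Thus $u(z(t_1))\ge c:=16^{-3}\exp(-KM)$.
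\end{proof}

\section{A two-point estimate}\label{sec:two}

In this section $1<p\le\infty$. We write $\zeta=(X,Y,X',Y',t)$, $x=X-X'$, $y=Y-Y'$, and
$$\D=\{\zeta:\ (X,Y,t)\in Q_2,\ |x|<1,\ |y|<1\}.$$
The set where $x=y=0$ is called the diagonal.

\subsection{Coupled subsolutions}
We first isolate the property of $u(X,Y,t)-u(X',Y',t)$ that is needed. In Section \ref{sec:game} we will see that the games have it as well, in the limit.

\begin{definition}\label{def:coupled}
An upper semicontinuous function $w:\D\to[-\infty,\infty)$ is a \emph{coupled subsolution} if the following holds whenever $\phi\in C^2$ and $w-\phi$ has a finite local maximum, relative to $\D$, at $\zeta$. There are directions $e$ of $\nabla_X\phi(\zeta)$ and $e'$ of $-\nabla_{X'}\phi(\zeta)$ such that, at $\zeta$,
\begin{equation}\label{coupled}
\partial_t\phi-X\cdot\nabla_Y\phi-X'\cdot\nabla_{Y'}\phi\le\sum_i\nabla^2_{X,X'}\phi\,[(a_i,\ a_i-b_i-c_ie')]
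\end{equation}
holds for some finite family $a_i,b_i\in\R^m$, $c_i\in\R$, with
$$\sum|a_i|^2\le1,\qquad\sum|b_i|^2\le2|e-e'|^2,$$
in each of the following two ways:
\begin{itemize}
\item[(S)] with all $c_i=0$;
\item[(R)] with $\sum c_i^2=4\kappa$, provided that $|e'|=1$.
\end{itemize}
\end{definition}

The letters stand for the synchronous coupling and the coupling by reflection.

\begin{lemma}\label{lem:sums}
If $u$ is a solution in $Q_3$, then $w=u(X,Y,t)-u(X',Y',t)$ is a coupled subsolution.
\end{lemma}

\begin{proof}
Suppose that the maximum occurs at a time $t<0$, and let $\nu>0$. We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} with spatial variables $(X,Y)$ and $(X',Y')$. The bound on the time derivatives required there follows from the equation. Let $P$ and $P'$ be the velocity blocks of the two matrices produced by the theorem. Subtracting the two viscosity inequalities, we find unit directions $e,e'$ such that
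\begin{gather*}
\partial_t\phi-X\cdot\nabla_Y\phi-X'\cdot\nabla_{Y'}\phi\le\tr(A(e)P)-\tr(A(e')P'),\\
P[a]-P'[a']\le\nabla^2_{X,X'}\phi\,[(a,a')]+\nu(|a|^2+|a'|^2)\quad\text{for all }a,a'\in\R^m .
\end{gather*}
Let $n_1=e',n_2,\dots,n_m$ be an orthonormal basis, and put $a_i=A(e)^{1/2}n_i$, $a_i'=A(e')^{1/2}n_i$ and $b_i=a_i-a_i'$. Then
$$\tr(A(e)P)-\tr(A(e')P')=\sum_i(P[a_i]-P'[a'_i]),\qquad\sum|a_i|^2=\tr A(e)\le1 .$$
Since $A(e)^{1/2}=\sqrt\mu\,I+(\sqrt\kappa-\sqrt\mu)\,e\otimes e$, we also have
$$\sum|b_i|^2=2(\sqrt\kappa-\sqrt\mu)^2(1-(e\cdot e')^2)\le2|e-e'|^2 .$$
This gives (S), with an error $2\nu$. To obtain (R), replace $a_1'=\sqrt\kappa\,e'$ by $-a_1'=a_1-b_1-2\sqrt\kappa\,e'$, which does not change $P'[a_1']$. Now let $\nu\to0$ along a subsequence. A maximum at $t=0$ is treated by the penalization described in Section \ref{sec:prel}.
\end{proof}

\subsection{The modulus}
Let $g_0(\sigma)=\sigma^4-\frac35\sigma^5$ for $0\le\sigma\le1$ and $g_0(\sigma)=\sigma-\frac35$ for $\sigma\ge1$. This is a convex $C^2$ function, $0\le\sigma g_0'-g_0\le\frac35$, and
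\begin{equation}\label{g0}
\sigma^3\le g_0'\le\min\{1,4\sigma^3\},\qquad g_0''\le12\sigma^2\qquad\text{on }[0,1].
\end{equation}
Let $\chi$ be the $C^2$ function on $[0,\infty)$ with $\chi(0)=\chi'(0)=0$ and $\chi''(\tau)=\min\{(\tau-1)_+,1\}$. It vanishes on $[0,1]$, and
$$\tau-2\le\chi'\le\tau,\qquad2\chi\le\tau\chi' .$$
For $s>0$ and $x,y\in\R^m$ we use the notation
$$W=x+s^{-3/2}y,\qquad\bar y=s^{-5/2}y,\qquad\sigma=|W|/s,\qquad\tau=s^{1/8}\sigma,$$
and we define
\begin{equation}\label{omega}
\omega_s(x,y)=s\bigl(20+|\bar y|^2+g_0(\sigma)+\chi(\tau)\bigr),\qquad\omega(x,y)=\inf_{s>0}\omega_s(x,y).
\end{equation}
The only role of $\chi$ is to prevent the optimal $s$ from being much smaller than $\omega$.

For fixed $s$, the function $\omega_s$ is $C^2$ in $(x,y)$. With $g(\sigma)=g_0(\sigma)+\chi(s^{1/8}\sigma)$ we have
\begin{equation}\label{deriv}
\nabla_x\omega_s=g'(\sigma)\frac W{|W|},\qquad\nabla_y\omega_s=s^{-3/2}(2\bar y+\nabla_x\omega_s),\qquad x=W-s\bar y .
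\end{equation}
The matrix $\nabla_x^2\omega_s$ has the eigenvalue $g''/s$ in the direction of $W$ and the eigenvalue $g'/(s\sigma)$ in the orthogonal directions.

\begin{lemma}\label{lem:omega}
The function $\omega$ is continuous, and the infimum in \eqref{omega} is attained if $(x,y)\ne0$. There is an absolute constant $C$ such that
\begin{equation}\label{size}
|x|+|y|^{2/5}\le\omega\le C(|x|+|y|^{2/5})\quad\text{for }|x|,|y|\le1,
\end{equation}
and such that the following holds if $|x|,|y|\le1$, $0<\omega\le1$ and $s$ is a minimizer.
\begin{itemize}
\item[(i)] If $\sigma\le1$, then $g=g_0$ up to second order at $\sigma$, and
$$s\le\omega\le Cs,\qquad x\cdot\nabla_y\omega_s\le-s^{-1/2}.$$
\item[(ii)] If $\sigma>1$, then
$$1\le g'\le C,\qquad\frac{g''}s\le C\omega^{-6/7},\qquad\frac{g'}{s\sigma}\le\frac C\omega,\qquad|x\cdot\nabla_y\omega_s|\le C\omega^{-5/7}.$$
\end{itemize}
\end{lemma}

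\begin{proof}
For every $s$ we have $|x|+|y|^{2/5}\le s(\sigma+|\bar y|+|\bar y|^{2/5})\le\omega_s$. The choice $s=|x|+|y|^{2/5}$ gives $|\bar y|\le1$ and $\sigma\le2$, and hence the upper bound in \eqref{size}. Next, $\omega_s\to\infty$ as $s\to\infty$ or $s\to0$, locally uniformly in $(x,y)\ne0$. Indeed, for small $s$ either $|y|\ge s^{3/2}|x|/2$, and then $s|\bar y|^2$ is large, or $|W|\ge|x|/2$, and then $s\chi(\tau)$ is large. This proves attainment and continuity.

Let $s$ be a minimizer and $\omega\le1$, so that $s\le\omega\le1$. Since $\partial_sW=-\frac32\bar y$, the equation $\partial_s\omega_s=0$ reads
\begin{equation}\label{opt}
20=4|\bar y|^2+(\sigma g_0'-g_0)+\bigl(\tfrac78\tau\chi'-\chi\bigr)+\tfrac32\,\bar y\cdot\nabla_x\omega_s .
\end{equation}
We have $|\nabla_x\omega_s|\le1+\chi'$, $\frac78\tau\chi'-\chi\ge\frac38\tau\chi'$ and $\frac32\chi'|\bar y|\le\frac14\tau\chi'+\frac94|\bar y|^2$. Therefore
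$$20\ge\tfrac74|\bar y|^2-\tfrac32|\bar y|+\tfrac18\tau\chi',$$
and it follows that $|\bar y|\le C$ and $\tau\le C$.

Suppose that $\sigma\le1$. Then $\tau\le1$, the terms containing $\chi$ vanish, and $\omega\le Cs$. By \eqref{opt}, $20\le4|\bar y|^2+\frac35+\frac32|\bar y|$, which forces $|\bar y|\ge2$. By \eqref{deriv},
$$s^{1/2}x\cdot\nabla_y\omega_s=(W/s-\bar y)\cdot(2\bar y+\nabla_x\omega_s)\le-2|\bar y|^2+3|\bar y|+1\le-1 .$$

Suppose that $\sigma>1$. Then $g'=1+s^{1/8}\chi'\in[1,C]$ and $g''=s^{1/4}\chi''\le s^{1/4}$. Moreover,
$$\omega\le Cs\sigma=Cs^{7/8}\tau\le Cs^{7/8}.$$
Thus $1/(s\sigma)\le C/\omega$ and $1/s\le C\omega^{-8/7}$. It follows that $g''/s\le s^{-3/4}\le C\omega^{-6/7}$ and that $|x||\nabla_y\omega_s|\le C\omega s^{-3/2}\le C\omega^{-5/7}$.
\end{proof}

\subsection{The estimate}

\begin{theorem}\label{thm:two}
Let $w$ be a coupled subsolution such that $w\le1$ in $\D$ and $w\le0$ on the diagonal. Then
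$$w(\zeta)\le C(\kappa)\bigl(|x|+|y|^{2/5}\bigr)\quad\text{for all }\zeta\in\D\text{ with }(X,Y,t)\in Q_{1/2}.$$
\end{theorem}

\begin{proof}
In this proof $C$ denotes absolute constants. Let $F(\omega)=\omega-\omega^{9/8}$ for $0\le\omega\le2^{-16}$, and continue $F$ linearly with the same slope. Then $\frac12\le F'\le1$. On $Q_1$ let
$$\vartheta=(1-|X|^2)(1-|Y|^2)(1+t),\qquad\Psi=\vartheta^{-8}.$$
By \eqref{size} it is enough to show that $w\le L\Psi F(\omega)$ for $(X,Y,t)\in Q_1$, where $L=L(\kappa)$ is large.

Suppose that $w-L\Psi F(\omega)$ has a positive supremum. Wherever this function is positive we have $L\Psi\omega\le2$. Since $w$ is upper semicontinuous and non-positive on the diagonal, a maximizing sequence stays away from the diagonal, and then $\Psi$ is bounded along it. Hence the supremum is attained at a point where
$$0<\omega\le2/L,\qquad1/\vartheta\le\omega^{-1/8}.$$
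In particular, $\omega$ is as small as we wish. Let $s$ be a minimizer in \eqref{omega} at this point. We freeze $s$ and put $\varphi=F(\omega_s(x,y))$ and $\phi=L\Psi\varphi$. As $\omega_s\ge\omega$, the function $w-\phi$ has a local maximum at the same point. All quantities below are evaluated there.

We have $|\nabla_x\varphi|\le C$, $\varphi\le\omega$ and
$$|\nabla_X\Psi|+|\partial_t\Psi|+|X\cdot\nabla_Y\Psi|\le C\omega^{-1/8}\Psi,\qquad\|\nabla_X^2\Psi\|\le C\omega^{-1/4}\Psi,$$
where $\|\cdot\|$ is the operator norm. Put $d_i=b_i+c_ie'$, so that $\sum|d_i|^2\le C$. Dividing \eqref{coupled} by $L\Psi$, we obtain
\begin{equation}\label{main}
0\le x\cdot\nabla_y\varphi+\sum_i\nabla_x^2\varphi\,[d_i]+C\omega^{-1/4}.
\end{equation}
Furthermore, $e'$ is a direction of $\nabla_x\varphi$ and $e$ is a direction of $\nabla_x\varphi+\varphi\nabla_X\Psi/\Psi$. By \eqref{dir},
\begin{equation}\label{mismatch}
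|e-e'|\le\min\{2,\ C\omega^{7/8}/|\nabla_x\varphi|\}.
\end{equation}

{\bf The case $\boldsymbol{\sigma\le1}$.} We use (S). By \eqref{g0} and the concavity of $F$,
$$|\nabla_x\varphi|\ge\sigma^3/2,\qquad\nabla_x^2\varphi\le12\sigma^2s^{-1}I .$$
If $\sigma>0$, then \eqref{mismatch} gives $\sigma^2|e-e'|^2\le C\sigma^2(\omega^{7/8}\sigma^{-3})^{2/3}=C\omega^{7/12}$, and the resulting bound is trivial if $\sigma=0$. By Lemma \ref{lem:omega}(i), the sum in \eqref{main} is therefore at most $C\omega^{-5/12}$, while $x\cdot\nabla_y\varphi\le-\frac12\omega^{-1/2}$. Thus
$$0\le-\tfrac12\omega^{-1/2}+C\omega^{-5/12},$$
which is false when $\omega$ is small.

{\bf The case $\boldsymbol{\sigma>1}$.} Now $|\nabla_x\varphi|\ge\frac12$, $e'=W/|W|$ and $|e-e'|\le C\omega^{7/8}$. We use (R). By Lemma \ref{lem:omega}(ii), the eigenvalue of $\nabla_x^2\varphi$ in the direction $e'$ is
$$F''(g')^2+F'g''/s\le-\tfrac9{64}\omega^{-7/8}+C\omega^{-6/7}\le-\tfrac18\omega^{-7/8},$$
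and the other eigenvalues are at most $C/\omega$. If $\omega$ is small in terms of $\kappa$, then
$$\sum(d_i\cdot e')^2\ge\bigl(2\sqrt\kappa-\sqrt2|e-e'|\bigr)^2\ge\kappa,\qquad\sum|d_i-(d_i\cdot e')e'|^2\le C\omega^{7/4}.$$
Hence \eqref{main} and Lemma \ref{lem:omega}(ii) yield
$$0\le C\omega^{-5/7}-\tfrac\kappa8\omega^{-7/8},$$
which is again false when $\omega$ is small. Both cases are impossible for $L=L(\kappa)$ large.
\end{proof}

\section{Lipschitz continuity and the Harnack inequality}\label{sec:harnack}

Let $u$ be a bounded solution in $Q_r(z)$, $z=(X,Y,t)$. After a translation and a dilation we can apply Lemma \ref{lem:sums} and Theorem \ref{thm:two} to $\pm u/\osc u$. This gives
\begin{equation}\label{spatial}
|u(X',Y',t)-u(z)|\le C(\kappa)\Bigl(\frac{|X'-X|}r+\Bigl(\frac{|Y'-Y|}{r^3}\Bigr)^{2/5}\Bigr)\osc_{Q_r(z)}u
\end{equation}
on $D_{r/3}(z)$. On the rest of $D_r(z)$ the same inequality is trivial. In particular,
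\begin{equation}\label{slice}
\osc_{D_{\theta r}(z)}u\le C(\kappa)\,\theta\osc_{Q_r(z)}u,\qquad0<\theta\le1 .
\end{equation}

\begin{theorem}\label{thm:lip}
Let $1<p\le\infty$, and let $u$ be a bounded viscosity solution of $\K_pu=0$ in $Q_r(z_0)$. Then, for all $z=(X,Y,t)\in Q_r$,
$$|u(z_0\circ z)-u(z_0)|\le C\Bigl(\frac{|X|}r+\Bigl(\frac{|Y|}{r^3}\Bigr)^{2/5}+\frac{|t|^{1/2}}r\Bigr)\osc_{Q_r(z_0)}u,$$
where $C$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
We may assume that $z_0=0$, $r=1$, $\osc u\le1$ and $z\in Q_{1/2}$. By \eqref{spatial}, used in $Q_{1/2}(0,0,t)$, it remains to estimate $f(t)-f(0)$, where $f(t)=u(0,0,t)$. Fix $t_0\in(-1/4,0)$, and let
$$\rho=|t_0|^{1/2},\qquad\eta=\sup_{t_0\le t\le0}\ \osc_{D_\rho(0,0,t)}u .$$
By \eqref{slice}, $\eta\le C\rho$. Let $t_1$ minimize $f$ over $[t_0,0]$. The solution $u-f(t_1)+\eta$ is non-negative in the tube of the $(1,\rho)$-path $(0,0,t)$, $t_0\le t\le t_1$. It is at least $f(t_0)-f(t_1)$ on $D_\rho(0,0,t_0)$, and it equals $\eta$ at $(0,0,t_1)$. By Lemma \ref{lem:tube},
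$$f(t_0)-f(0)\le f(t_0)-f(t_1)\le C\eta\le C|t_0|^{1/2}.$$
The same argument applies to $-u$.
\end{proof}

To pass to the Harnack inequality we follow the scheme of Luiro, Parviainen and Saksman \cite{LPS}, in which an oscillation estimate is combined with a polynomial bound for local infima. Let $E=B_2\times B_5\times(-4,-3/2]$.

\begin{lemma}\label{lem:poly}
There are an absolute constant $R$, and constants $C$ and $\nu$ depending only on $\kappa$, with the following property. If $u\ge0$ is a solution in $Q_R$, then
$$\inf_{D_\rho(z)}u\le C\rho^{-\nu}u(z_*)\quad\text{for all }z\in E,\ z_*\in Q_1,\ 0<\rho\le1/4 .$$
\end{lemma}

\begin{proof}
Let $T$ be any number in $[\rho^2,2\rho^2]$. Each point of $D_{2\rho}(z\circ(0,0,T))$ is joined to $z$ by an $(M,\rho)$-path with $M$ absolute, as one sees by reducing to $z=0$ and $\rho=1$. Lemma \ref{lem:tube} gives
$$\inf_{D_{2\rho}(z\circ(0,0,T))}u\ge c\inf_{D_\rho(z)}u .$$
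We use this step $k$ times, where $2^k\rho\in(1/4,1/2]$. The total time spent is at most $\frac23(2^k\rho)^2\le\frac16$, so the last center lies at least $1/3$ earlier than $z_*$. It is joined to $z_*$ by an $(M,2^k\rho)$-path, again with $M$ absolute. All the tubes lie in $Q_R$ for an absolute $R$. Hence $u(z_*)\ge c^{k+1}\inf_{D_\rho(z)}u$, and the lemma follows with $2^{-\nu}=c$.
\end{proof}

\begin{theorem}\label{thm:harnack}
There is an absolute constant $R$ with the following property. Let $1<p\le\infty$, and let $u$ be a non-negative viscosity solution of $\K_pu=0$ in $Q_{Rr}(z_0)$. Then
$$\sup_{Q_r^-(z_0)}u\le C\inf_{Q_r(z_0)}u,$$
where $C$ depends only on $\kappa$.
\end{theorem}

\begin{proof}
Assume that $z_0=0$ and $r=1$, and fix $z_*\in Q_1$. For $j\ge0$ let $\tau_j=1-2^{-j}$, $\rho_j=2^{-j-1}$ and
$$E_j=B_{1+\tau_j}\times B_{1+3\tau_j}\times(-3-\tau_j,-2],\qquad S_j=\sup_{E_j}u .$$
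Then $E_0=Q_1^-$, $E_j\subset E$, and $Q_{\rho_j}(z)\subset E_{j+1}$ for $z\in E_j$. The sequence $S_j$ is bounded, since $u$ is continuous. For $z\in E_j$ and $0<\theta\le1/2$, Lemma \ref{lem:poly} and \eqref{slice} give
$$u(z)\le\inf_{D_{\theta\rho_j}(z)}u+\osc_{D_{\theta\rho_j}(z)}u\le C(\theta\rho_j)^{-\nu}u(z_*)+C\theta S_{j+1}.$$
We fix $\theta=\theta(\kappa)$ so small that $C\theta\le2^{-\nu-1}$. Then
\begin{equation}\label{iter}
S_j\le C2^{j\nu}u(z_*)+2^{-\nu-1}S_{j+1}.
\end{equation}
Iterating, $S_0\le Cu(z_*)+2^{-J(\nu+1)}S_J$ for every $J$, and we let $J\to\infty$.
\end{proof}

Since $\kappa\ge1/2$ when $p\ge m+2$, the constants in both theorems are absolute in that range. Letting $r\to\infty$, we obtain the following Liouville theorems. The solution $u=x_1$ shows that the growth condition in (i) is sharp.

\begin{corollary}
Let $1<p\le\infty$, and let $u$ be a viscosity solution of $\K_pu=0$ in $\R^{2m}\times(-\infty,0]$.
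\begin{itemize}
\item[(i)] If $\osc_{Q_r}u=o(r)$ as $r\to\infty$, then $u$ is constant.
\item[(ii)] If $\osc_{Q_r}u=o(r^{6/5})$ as $r\to\infty$, then $u$ is independent of $Y$.
\item[(iii)] If $u$ is independent of $t$ and bounded from below, then $u$ is constant.
\end{itemize}
\end{corollary}

\begin{proof}
For fixed $z_0$ we have $Q_r(z_0)\subset Q_{2r}$ when $r$ is large. Hence (i) and (ii) follow from Theorem \ref{thm:lip}. For (iii), apply Theorem \ref{thm:harnack} to $u-\inf u$.
\end{proof}

\section{H\"older continuity of the velocity gradient}\label{sec:grad}

In this section constants may depend on $m$ and $p$. We compare $u$ with solutions which do not depend on $Y$, that is, with viscosity solutions of
\begin{equation}\label{par}
\partial_tH=\tr\bigl(A(\nabla H/|\nabla H|)\nabla^2H\bigr)
\end{equation}
in the cylinders $\C_r=B_r\times(-r^2,0]$. We use the following known results.
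\begin{itemize}
\item[(A)] For $1<p\le\infty$, equation \eqref{par} satisfies the comparison principle in $\C_1$, and it has a solution for any continuous data on the parabolic boundary \cite{GGIS,BG,JK}.
\item[(B)] For $1<p<\infty$ there is $b>0$ such that a bounded solution of \eqref{par} in $\C_1$ is $C^{1,b}$ in $X$ and $C^{(1+b)/2}$ in $t$ on $\C_{1/2}$, with seminorms at most $C\osc H$ \cite{JS}.
\item[(C)] There is $b=b(m)>0$ such that a bounded infinity harmonic function $G$ in $B_1$ satisfies $\|\nabla G\|_{C^{0,b}(B_{1/2})}\le C\osc G$. This is trivial for $m=1$, and it is proved in \cite{ES} for $m=2$ and in \cite{O} for $m\ge3$.
\item[(D)] Let $G$ be infinity harmonic in $B_1$ with Lipschitz boundary values, and let $\lambda>0$. Then there is a viscosity solution $G_\lambda\in C(\overline{B_1})$ of Jensen's equation $\min\{|\nabla G_\lambda|-\lambda,-\Delta_\infty G_\lambda\}=0$ with the same boundary values, and $|G_\lambda-G|\le C\lambda$ \cite{J,L}.
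\end{itemize}

For a function $f$ on $Q_1$ and $\gamma>0$, let $[f]_\gamma$ be the infimum of all $N$ with the following property: for every $\rho\in(0,1]$ there is an affine function $l(X)$ such that $|f-l|\le N\rho^{1+\gamma}$ in $Q_\rho$. Functions of $(X,t)$, or of $X$ alone, are regarded as functions on $Q_1$. We write $f_r=r^{-1}(f\circ\delta_r-f(0))$.

\begin{lemma}\label{lem:approx}
Let $a,b,r_0\in(0,1]$ and $\osc_{Q_1}f\le N$. Suppose that for every $r\le r_0$ there is a function $G$ such that $[G]_b<N$ and $|f_r-G|\le Nr^a$ in $Q_1$. Then $[f]_\gamma\le C(N,r_0)$ with $\gamma=ab/(1+a+b)$.
\end{lemma}

\begin{proof}
Given $\rho$, let $r=\rho^{(1+b)/(1+a+b)}\in[\rho,\rho^{1/2}]$. If $r\le r_0$, then in $Q_\rho$ the function $f$ differs from an affine function of $X$ by at most
$$Nr^{1+a}+Nr(\rho/r)^{1+b}=2N\rho^{1+\gamma}.$$
Otherwise $\rho\ge r_0^2$, and we take $l=f(0)$.
\end{proof}

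\begin{lemma}\label{lem:par}
Let $1<p\le\infty$. There is $b>0$ such that $[H]_b\le C\osc_{\C_1}H$ for every bounded solution $H$ of \eqref{par} in $\C_1$.
\end{lemma}

\begin{proof}
For $p<\infty$ this follows from (B), so let $p=\infty$. Theorem \ref{thm:lip} applies to $H$. After a dilation and a division by a constant, we may therefore assume that $H$ is a solution in $\C_3$ and that there
\begin{equation}\label{Hlip}
|H(X,t)-H(X',t')|\le|X-X'|+|t-t'|^{1/2}.
\end{equation}

{\bf Step 1.} We improve the exponent in time by showing that
\begin{equation}\label{time}
|H(X,t)-H(X,t-h)|\le Ch^{7/12}\quad\text{for }(X,t)\in\overline{\C_1},\ 0<h<1 .
\end{equation}
Let $T=h^{5/6}$, $\lambda=1-h^{1/6}$ and $s=h^{7/12}$, so that $\lambda T=T-h$. We translate the point $(X,t)$ to $(0,T)$ and consider, on $\overline{B_1}\times\overline{B_1}\times[0,T]$, the function
$$\Phi=H(X,t)-H(X',\lambda t)-s^{-3}|x|^4-h^{1/2}(|X|^2+|X'|^2)-Kt,\qquad x=X-X'.$$
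Since $|x|-s^{-3}|x|^4\le s$ and $|t-\lambda t|\le h$, \eqref{Hlip} shows that $\Phi\le s$ if $t=0$, if $|X|=1$ or if $|X'|=1$.

Suppose that $\Phi$ attains a maximum larger than $s$, and put $\sigma=|x|/s$ and $q=4s^{-3}|x|^2x$ at the maximum point. By \eqref{Hlip} we have $|q+2h^{1/2}X|\le1$, and hence $\sigma\le1$. The function $H(X',\lambda t)$ solves \eqref{par} with $A$ replaced by $\lambda A$. As in Lemma \ref{lem:sums}, the theorem on sums gives unit directions $e$ of $q+2h^{1/2}X$ and $e'$ of $q-2h^{1/2}X'$ such that
$$K\le12\sigma^2s^{-1}|e-\sqrt\lambda\,e'|^2+4h^{1/2}.$$
Here $|e-\sqrt\lambda e'|^2\le2|e-e'|^2+2h^{1/3}$. By \eqref{dir}, $|e-e'|\le\min\{2,Ch^{1/2}\sigma^{-3}\}$, so that $\sigma^2|e-e'|^2\le Ch^{1/3}$. Thus $K\le C_0h^{-1/4}$.

If we take $K=2C_0h^{-1/4}$, we conclude that $\Phi\le s$ everywhere. At $X=X'=0$, $t=T$, this says that $H(0,T)-H(0,T-h)\le s+KT=Ch^{7/12}$. The same applies to $-H$, and \eqref{time} follows.

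{\bf Step 2.} Let $r$ be small, and put $V=H_r$ and $U=V(\cdot,0)$. Then $U$ is $1$-Lipschitz and $U(0)=0$. By \eqref{time},
$$|V-U|\le\eta:=Cr^{1/6}\quad\text{in }\overline{\C_1}.$$
Let $G$ be infinity harmonic in $B_1$ with $G=U$ on $\partial B_1$. We claim that $|U-G|\le C\eta^{1/3}$.

Take $\lambda=(2\eta)^{1/3}$ in (D), and let $\tilde G=G_\lambda-\lambda G_\lambda^2$. For small $r$, the map $v\mapsto v-\lambda v^2$ has a positive derivative on the range of $G_\lambda$. A test function touching $G_\lambda$ from below has gradient at least $\lambda$ in length and non-positive infinity Laplacian. By the chain rule, a test function $\phi$ touching $\tilde G$ from below therefore satisfies $\nabla\phi\ne0$ and $\Delta^N_\infty\phi\le-2\lambda^3=-4\eta$. Hence $\tilde G-4\eta(t+1)$ is a supersolution of \eqref{par}. Put
$$S=\max_{\overline{B_1}}(U-\tilde G),\qquad S_0=\max_{\partial B_1}(U-\tilde G)\le\lambda .$$
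The inequality
$$V\le\tilde G-4\eta(t+1)+\eta+\max\{S,S_0+4\eta\}$$
holds on the parabolic boundary of $\C_1$, and by (A) it holds throughout. At $t=0$ it gives $S\le\max\{S-3\eta,S_0+\eta\}$, that is, $S\le S_0+\eta$. Since $|\tilde G-G|\le C\lambda$, we obtain $U\le G+C\eta^{1/3}$. The opposite inequality follows by symmetry, and the claim is proved.

Thus $|H_r-G|\le Cr^{1/18}$ in $\C_1$. As $\osc G\le2$, the result follows from (C) and Lemma \ref{lem:approx}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:grad}
Let $1<p\le\infty$. There are $\gamma\in(0,1)$ and $C$, depending only on $m$ and $p$, such that the following holds. If $u$ is a bounded viscosity solution of $\K_pu=0$ in $Q_r(z_0)$, then $u$ is differentiable with respect to $X$ at every point, and
\begin{align}
|u(z_0\circ z)-u(z_0)-\nabla_Xu(z_0)\cdot X|&\le C(\|z\|/r)^{1+\gamma}\osc_{Q_r(z_0)}u,&&z\in Q_r,\label{taylor}\\
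r|\nabla_Xu(z_0\circ z)-\nabla_Xu(z_0)|&\le C(\|z\|/r)^{\gamma}\osc_{Q_r(z_0)}u,&&z\in Q_{r/4}.\label{gradholder}
\end{align}
\end{theorem}

\begin{proof}
We may assume that $u$ is a solution in $Q_1$ with $\osc u\le1$ and that $z_0=0$. From now on $r$ denotes a small radius, and $v=u_r$. Then $v$ is a solution in $Q_2$. By Theorem \ref{thm:lip} and \eqref{spatial}, on $\overline{Q_1}$ we have $|v|\le C$ and
\begin{equation}\label{freeze}
|v(X,Y,t)-v(X,0,t)|\le Cr^{-1}(r^3)^{2/5}=Cr^{1/5}=:\eta .
\end{equation}
This is where the inequality $2/5>1/3$ is used.

Let $H$ be the solution of \eqref{par} in $\C_1$ which equals $v(X,0,t)$ on the parabolic boundary. Then $\osc H\le C$. Define the continuous function
$$V(X,t)=\max_{|Y|\le1}\bigl(v(X,Y,t)-2\eta|Y|^2\bigr).$$
By \eqref{freeze}, the maximum is attained where $|Y|<1$, and $0\le V-v(X,0,t)\le\eta$. If $\phi(X,t)$ touches $V$ from above, then $\phi+2\eta|Y|^2$ touches $v$ from above, and $|X\cdot\nabla_Y(2\eta|Y|^2)|\le4\eta$. Consequently $V-4\eta(t+1)$ is a subsolution of \eqref{par}, and (A) gives $v(X,0,t)\le H+5\eta$. Arguing in the same way with $-v$, and using \eqref{freeze} again, we obtain
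$$|u_r-H|\le Cr^{1/5}\quad\text{in }Q_1 .$$

By Lemmas \ref{lem:par} and \ref{lem:approx}, $[u]_\gamma\le C$ for some $\gamma\in(0,1)$. The affine functions belonging to the radii $\rho$ and $\rho/2$ have slopes which differ by at most $C\rho^\gamma$. Hence the slopes converge as $\rho\to0$, and \eqref{taylor} follows. The same argument applies around any other point. For $z\in Q_{1/4}$ and $\rho=\|z\|/3$, the expansions around $0$ and around $z$ both hold on $D_\rho(z)$ with an error $C\rho^{1+\gamma}$. Subtracting them gives \eqref{gradholder}.
\end{proof}

\section{$(p,\eps)$-Kolmogorov functions: estimates independent of $\eps$}\label{sec:game}

In this section $2<p\le\infty$, so that $\alpha>0$ and $\beta\ge0$. Constants may depend on $m$ and $p$, but not on $\eps$. One round of the game of \cite{FNV} moves the token from $z$ to one of the points
$$z^h=z\circ(h,\eps^2h/2,-\eps^2/2)=\bigl(X+h,\,Y+\eps^2(X+h)/2,\,t-\eps^2/2\bigr),\qquad|h|<\eps .$$
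Let
$$\T_\eps u(z)=\frac\alpha2\Bigl(\sup_{|h|<\eps}u(z^h)+\inf_{|h|<\eps}u(z^h)\Bigr)+\frac\beta{|B_\eps|}\int_{B_\eps}u(z^h)\,dh .$$

\begin{definition}
A bounded function $u$ on a cylinder $Q$ is a \emph{$(p,\eps)$-Kolmogorov function} in $Q$ if it is Borel measurable in $(X,Y)$ for each $t$, and $u(z)=\T_\eps u(z)$ for every $z\in Q$ such that all the points $z^h$ lie in $Q$.
\end{definition}

By \cite[Lemma 4.1 and Theorem 4.1]{FNV}, the value functions of the game have this property in every cylinder contained in their domain. The notion is invariant under left translations, and $u\circ\delta_r$ is a $(p,\eps/r)$-Kolmogorov function. The identity $u=\T_\eps u$ only relates times which differ by a multiple of $\eps^2/2$, so the estimates below can only compare such times. We write
$$O(z,\rho)=\sup_{z'\in D_\rho(z)}|u(z)-u(z')| .$$

\subsection{Scales much larger than $\eps$}
We use half-relaxed limits, as in \cite{BS}. They are applied to differences, since the functions themselves need not be bounded after normalization.

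\begin{lemma}\label{lem:relaxed}
Let $\eps_k\to0$, let $u_k$ be $(p,\eps_k)$-Kolmogorov functions in $Q_3$, and let $m_k\in\R$. Suppose that
$$w_k:=u_k(X,Y,t)-u_k(X',Y',t)-m_k\le1\quad\text{in }\D .$$
Then $w(\zeta)=\limsup_{k\to\infty,\,\tilde\zeta\to\zeta}w_k(\tilde\zeta)$ is a coupled subsolution.
\end{lemma}

\begin{proof}
Let $w-\phi$ have a finite local maximum at $\hat\zeta$, which we may assume to be strict. Along a subsequence there are points $\zeta_k\to\hat\zeta$ at which $w_k-\phi$ is within $\eps_k^3$ of its supremum over a fixed neighborhood of $\hat\zeta$ in $\D$. We drop the index $k$, and we let $z$ and $z'$ be the two points which make up $\zeta_k$. Put
$$f(h)=u(z^h)-u(z),\qquad\tilde f(h')=u((z')^{h'})-u(z').$$
Let $q=\nabla_X\phi(\zeta_k)$, $q'=-\nabla_{X'}\phi(\zeta_k)$ and $\He=\nabla^2_{X,X'}\phi(\hat\zeta)$, and let $T$ be the left-hand side of \eqref{coupled} at $\hat\zeta$. By Taylor's formula, uniformly in $h,h'\in B_\eps$,
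\begin{equation}\label{pair}
f(h)-\tilde f(h')\le q\cdot h-q'\cdot h'+\tfrac12\He[(h,h')]-\tfrac{\eps^2}2T+o(\eps^2).
\end{equation}
The dynamic programming identities at $z$ and $z'$ give $\alpha S+\beta I=0$, where
$$2S=\sup f+\inf f-\sup\tilde f-\inf\tilde f,\qquad I=\frac1{|B_\eps|}\int_{B_\eps}(f-\tilde f).$$
Let $(n_i)$ be an orthonormal basis and $\mathcal R$ an orthogonal matrix. Averaging \eqref{pair} with $h'=\mathcal Rh$, we get
\begin{equation}\label{noise}
I\le\frac{\eps^2}{2(m+2)}\sum_i\He[(n_i,\mathcal Rn_i)]-\frac{\eps^2}2T+o(\eps^2).
\end{equation}
In particular $S\ge-C\eps^2$, with $C$ depending on $\phi$.

Now choose $h,h'\in B_\eps$ with $f(h)\ge\sup f-\eps^3$ and $\tilde f(-h')\le\inf\tilde f+\eps^3$. For all $j,j'\in B_\eps$,
\begin{equation}\label{four}
2S\le f(h)+f(j)-\tilde f(j')-\tilde f(-h')+2\eps^3 .
\end{equation}
We apply \eqref{pair} to the pairs $(h,j')$ and $(j,-h')$ and optimize in $j$ and $j'$. The result is
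$$-C\eps^2\le(q\cdot h-\eps|q|)+(q'\cdot h'-\eps|q'|).$$
Both brackets are non-positive. Hence, along a subsequence, $h/\eps$ and $h'/\eps$ converge to directions $e$ of $\nabla_X\phi(\hat\zeta)$ and $e'$ of $-\nabla_{X'}\phi(\hat\zeta)$.

Next take $j=-h$ and $j'=h'$ in \eqref{four}, and apply \eqref{pair} to the pairs $(h,\pm h')$ and $(-h,\mp h')$. The first order terms cancel, and for either sign
$$S\le\tfrac12\He[(h,\pm h')]-\tfrac{\eps^2}2T+o(\eps^2).$$
Combining this with \eqref{noise} and passing to the limit, we find that
$$T\le\alpha\He[(e,\pm e')]+\mu\sum_i\He[(n_i,\mathcal Rn_i)].$$
This is \eqref{coupled} with $a_0=\sqrt\alpha\,e$, $b_0=\sqrt\alpha(e-e')$, and $a_i=\sqrt\mu\,n_i$, $b_i=0$ for $1\le i\le m$. For (S) we take the plus sign and $\mathcal R=I$. For (R) we take the minus sign, $n_1=e'$ and $\mathcal R=I-2e'\otimes e'$. Then $c_0=2\sqrt\alpha$, $c_1=2\sqrt\mu$, the other $c_i$ vanish, and $\sum c_i^2=4\kappa$.
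\end{proof}

\begin{lemma}\label{lem:large}
There is a constant $C_1$, and for every $\theta\in(0,1/2]$ there is $K=K(\theta)\ge1$, such that the following holds. If $u$ is a $(p,\eps)$-Kolmogorov function in $Q_{3r}(z)$ and $r\ge K\eps$, then
$$O(z,\theta r)\le b+C_1\theta(a-b),\quad\text{where }a=\sup_{Q_{2r}(z)}O(\cdot,r),\quad b=\sup_{Q_{2r}(z)}O(\cdot,\theta^2r).$$
\end{lemma}

\begin{proof}
Let $z=0$ and $r=1$, and let $C_1$ be three times the constant of Theorem \ref{thm:two}. If the assertion fails for some $\theta$, then there are $\eps_k\to0$, functions $u_k$ and points $z_k\in D_\theta$ such that
$$u_k(0)-u_k(z_k)>b_k+C_1\theta(a_k-b_k).$$
The left-hand side is at most $a_k$. Hence $a_k>b_k$, and we can normalize so that $a_k-b_k=1$. With $m_k=b_k$, the functions $w_k$ of Lemma \ref{lem:relaxed} satisfy $w_k\le1$ in $\D$, and $w_k\le0$ in a fixed neighborhood of the diagonal. Theorem \ref{thm:two} therefore applies to $w$. It gives $w(0,0,X',Y',0)\le\frac23C_1\theta$ for $(X',Y',0)\in\overline{D_\theta}$. But $w\ge C_1\theta$ at a limit point of the $z_k$, a contradiction.
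\end{proof}

\begin{lemma}\label{lem:dtube}
There is $\eps_0=\eps_0(M,m,p)\in(0,1)$ such that Lemma \ref{lem:tube} holds for $(p,\eps)$-Kolmogorov functions, with $c/2$ in place of $c$, provided that $\eps\le\eps_0\rho$ and that $t_1-t_0$ is a multiple of $\eps^2/2$.
\end{lemma}

\begin{proof}
We use the normalization and the function $\phi$ from the proof of Lemma \ref{lem:tube}. We claim that $\T_\eps\phi\ge\phi$ on $\{\phi\ge c/2,\ 0\le t\le M\}$ if $\eps$ is small. Let $z$ belong to this set, and let $h=-\eps e$ minimize $\phi(z^h)$ over $|h|\le\eps$. Bounding the supremum from below by $\phi(z^{\eps e})$, we obtain from Taylor's formula that
$$\T_\eps\phi(z)-\phi(z)\ge\tfrac{\eps^2}2\Le_e\phi(z)-C\eps^3 .$$
The normalized paths form a compact family. If the claim failed along a sequence $\eps\to0$, we could therefore assume that the paths, the points $z$ and the vectors $e$ converge. The limit of $e$ would be a direction of $\nabla_X\phi(z)$, and we would have $\Le_e\phi(z)\le0$, contrary to \eqref{barrier}.

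It now follows by induction that $u\ge\phi-c/2$ in the tube at the times $0,\eps^2/2,\dots,t_1$. This is clear at time $0$ and wherever $\phi\le c/2$. At any other point $z$, all $z^h$ lie in the tube if $\eps$ is small, and
$$u(z)=\T_\eps u(z)\ge\T_\eps\phi(z)-c/2\ge\phi(z)-c/2 .\qedhere$$
\end{proof}

\subsection{Scales comparable to $\eps$}

\begin{lemma}\label{lem:small}
For every $K\ge1$ there are $n\in\mathbb N$, $K'\ge K$ and $\lambda\in(0,1)$ such that the following holds. Let $u$ be a $(p,\eps)$-Kolmogorov function in $Q_{2K'\eps}(z)$, and let $\bar z=z\circ(0,0,-n\eps^2/2)$. Then
\begin{itemize}
\item[(i)] $u\ge\lambda u(\bar z)$ on $D_{K\eps}(z)$ if $u\ge0$;
\item[(ii)] $O(z,K\eps)\le(1-\lambda)\sup_{Q_{K'\eps}(z)}O(\cdot,K'\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=0$ and $\eps=1$. We first show that $\bar z$ can be reached in $n$ rounds from any $(X_0,Y_0,0)\in D_K$ if $n$ is large and even. Use the velocities
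$$X_k=(1-k/n)X_0+\min\{k,n-k\}\,\xi,\qquad0\le k\le n .$$
Then $X_n=0$ and $Y_n=Y_0+\frac{n-1}4X_0+\frac{n^2}8\xi$. We choose $\xi$ so that $Y_n=0$. The steps have length at most $K/n+|\xi|\le3K/n+8K^3/n^2$, which is less than $1$ for large $n$.

Fix such an $n$, let $\lambda=(\alpha/2)^n$, and choose $K'$ so that all points which can be reached from $D_K$ in at most $n$ rounds lie in $Q_{K'/2}$. If $u\ge0$ at all these points, then in each round the value of $u$ is at least $\alpha/2$ times its value at any successor. This proves (i).

Let $\Sigma$ be the set of points which can be reached from $D_K$ in exactly $n$ rounds. By the dynamic programming identity, $u-\inf_\Sigma u$ and $\sup_\Sigma u-u$ are non-negative at all points which can be reached in at most $n$ rounds. Applying the argument for (i) to both functions and adding, we get $\osc_{D_K}u\le(1-\lambda)\osc_\Sigma u$. Since $\Sigma\subset D_{K'}(\tilde z)$ for each $\tilde z\in\Sigma$, (ii) follows.
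\end{proof}

\subsection{H\"older and Harnack estimates}

\begin{theorem}\label{thm:game}
Let $2<p\le\infty$ and $0<\gamma<1$.
\begin{itemize}
\item[(i)] Let $u$ be a $(p,\eps)$-Kolmogorov function in $Q_r(z_0)$. If $z=(X,Y,t)\in Q_r$ and $t$ is a multiple of $\eps^2/2$, then
$$|u(z_0\circ z)-u(z_0)|\le C(m,p,\gamma)\Bigl(\frac{\|z\|+\eps}r\Bigr)^\gamma\osc_{Q_r(z_0)}u .$$
\item[(ii)] There are $\eps_1>0$ and $C$, depending only on $m$ and $p$, with the following property. Let $\eps\le\eps_1r$, and let $u\ge0$ be a $(p,\eps)$-Kolmogorov function in $Q_{Rr}(z_0)$, with $R$ as in Theorem \ref{thm:harnack}. Then $u(z)\le Cu(z_*)$ for all $z\in Q^-_r(z_0)$ and $z_*\in Q_r(z_0)$ whose times differ by a multiple of $\eps^2/2$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $z_0=0$ and $r=1$.

{\bf Proof of (i).} Assume that $\osc u\le1$. For $z\in Q_1$ let
$$\ell(z)=\min\{1-|X|,\ (1-|Y|)/2,\ 1+t\}.$$
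If $\rho\le\ell(z)$, then $Q_\rho(z)\subset Q_1$ and $\ell\ge\ell(z)-\rho$ on $Q_\rho(z)$. Choose $\theta$ so that $\theta^\gamma+C_1\theta^{1-\gamma}\le1/4$, and let $c=\theta/16$. Take $K=K(\theta)$ from Lemma \ref{lem:large}, and then $K'$ and $\lambda$ from Lemma \ref{lem:small}. With a large constant $B$ to be chosen, define
$$L=\sup\Bigl\{\frac{\ell(z)^\gamma\,O(z,\rho)}{\rho^\gamma+B\eps^\gamma}:\ z\in Q_1,\ 0<\rho\le\ell(z)\Bigr\}<\infty .$$
Fix $z$ and $\rho$, and write $\ell=\ell(z)$ and $N=\rho^\gamma+B\eps^\gamma$. If $N\ge(c\ell)^\gamma$, then the quotient is at most $c^{-\gamma}$. Assume therefore that $N<(c\ell)^\gamma$, so that $\rho<c\ell$ and $\eps<B^{-1/\gamma}\ell$.

If $\rho\ge K\eps$, we apply Lemma \ref{lem:large} with the radius $\rho/\theta\le\ell/16$. Since $C_1\theta\le1$, the definition of $L$ gives
\begin{align*}
\ell^\gamma O(z,\rho)&\le L\Bigl(1-\frac{2\rho}{\theta\ell}\Bigr)^{-\gamma}\bigl(B\eps^\gamma+(\theta^\gamma+C_1\theta^{1-\gamma})\rho^\gamma\bigr)\\
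&\le L\Bigl(B\eps^\gamma+\frac{\rho^\gamma}4+\frac{4\rho}{\theta\ell}N\Bigr).
\end{align*}
Here $\frac{4\rho}{\theta\ell}N\le\frac14\frac\rho{c\ell}(c\ell)^\gamma\le\frac14\rho^\gamma$. As $\rho^\gamma\ge N/(B+1)$, it follows that
$$\ell^\gamma O(z,\rho)\le L\bigl(N-\tfrac12\rho^\gamma\bigr)\le\Bigl(1-\frac1{2(B+1)}\Bigr)LN .$$

If $\rho<K\eps$, we take $B$ so large that $2K'\eps\le\ell$ and apply Lemma \ref{lem:small}(ii). This gives
$$\ell^\gamma O(z,\rho)\le(1-\lambda)L\,(1-K'B^{-1/\gamma})^{-\gamma}\bigl((K')^\gamma+B\bigr)\eps^\gamma\le(1-\lambda/2)LN,$$
once $B$ is fixed large enough.

Altogether $L\le\max\{c^{-\gamma},(1-\eta)L\}$ for some $\eta>0$, and hence $L\le c^{-\gamma}$. After a translation and a dilation, we have shown that
\begin{equation}\label{dslice}
\osc_{D_\rho(z)}u\le C\Bigl(\frac{\rho+\eps}r\Bigr)^\gamma\osc_{Q_r(z)}u,\qquad0<\rho\le r,
\end{equation}
for every $(p,\eps)$-Kolmogorov function in $Q_r(z)$. To estimate $u(0,0,t_0)-u(0)$ we repeat the proof of Theorem \ref{thm:lip}, with $\rho=\max\{|t_0|^{1/2},\eps/\eps_0\}$ and with $t_1$ minimizing $f$ over the multiples of $\eps^2/2$ in $[t_0,0]$. There is nothing to prove if $\rho\ge1/2$. Otherwise Lemma \ref{lem:dtube} and \eqref{dslice} give $|u(0,0,t_0)-u(0)|\le C\rho^\gamma$. This proves (i).

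{\bf Proof of (ii).} Fix $z_*$, and call a point admissible if its time differs from that of $z_*$ by a multiple of $\eps^2/2$. Replacing $u$ by $0$ at all other points does not affect the hypotheses. By Lemma \ref{lem:dtube}, the proof of Lemma \ref{lem:poly} remains valid for admissible $z$ and $\rho\ge\eps/\eps_0$, since in each step we can choose $T\in[\rho^2,2\rho^2]$ to be a multiple of $\eps^2/2$.

We now follow the proof of Theorem \ref{thm:harnack}, with \eqref{dslice} for $\gamma=1/2$ in place of \eqref{slice}. With $\theta$ fixed small, we obtain \eqref{iter} as long as $\theta\rho_j\ge\eps/\eps_0$. If $J$ is the first index for which this condition fails, then $2^{-J}\le C\eps$ and
$$S_0\le Cu(z_*)+C\eps^{\nu+1}S_J .$$
Finally, take $K=1/\eps_0$ in Lemma \ref{lem:small}. If $z\in E_J$ is admissible and $\eps_1$ is small, then $\tilde z=z\circ(0,0,n\eps^2/2)$ is an admissible point of $E$. By Lemma \ref{lem:small}(i) and the bound of Lemma \ref{lem:poly},
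$$\lambda u(z)\le\inf_{D_{K\eps}(\tilde z)}u\le C\eps^{-\nu}u(z_*).$$
Thus $S_J\le C\eps^{-\nu}u(z_*)$, and $S_0\le Cu(z_*)$.
\end{proof}

\section{Future research and open problems}\label{sec:open}

We do not claim that the exponent $2/5$, or the exponent in Theorem \ref{thm:grad}, is optimal. The following questions seem natural.\\

\noindent Problem 1: Are viscosity solutions of $\K_pu=0$ locally Lipschitz continuous in $Y$ and $t$ in the Euclidean sense? In our proof the loss occurs at points where the velocity gradient is small.\\

\noindent Problem 2: Does Theorem \ref{thm:game}(i) hold with $\gamma=1$?\\

\noindent Problem 3: Determine the regularity of solutions of $\K_\infty u=0$ near the boundary of a bounded position domain, in particular at the points where $X$ is tangent to that boundary.

\end{document}
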